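\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\GG}{\mathbf G}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\MM}{\mathscr M}
\newcommand{\Fil}{\mathcal F}
\newcommand{\hu}{\mathsf u}
\newcommand{\hv}{\mathsf v}
\newcommand{\Sch}{\mathsf S}
\newcommand{\dd}{\mathbf d}
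\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Motivic stabilisation on blow-ups of projective space]
{Motivic stabilisation of rational curves\\ on blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14E18, 14J26, 14J45, 11G50}

\begin{abstract}
Let $X$ be the blow-up of $\PP^n$ at $r$ rational points in linearly general
position, in characteristic zero. We prove that the normalised class of the
space of morphisms $\PP^1\to X$ converges in the dimensional completion of
the Grothendieck ring of varieties if and only if $r\leqslant n+2$.

In particular, Peyre's question on motivic stabilisation has a negative answer
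for every split quartic del Pezzo surface. The obstruction is a holomorphic
form of top degree on a space of rational functions with four marked fibres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article determines which blow-ups of projective space at general points
satisfy the motivic form of Manin's conjecture for rational curves, with
respect to the filtration by dimension. There are two main results.
Theorem~\ref{intro-positive} proves the expected asymptotic formula for $n+2$
points of $\PP^n$. Theorem~\ref{intro-negative} shows that, from $n+3$ points
onwards, there is no limit at all.

\subsection*{Peyre's question}
Let $k$ be a field of characteristic zero, $\LL$ the class of the affine line
and $\MM_k=K_0(\mathrm{Var}_k)[\LL^{-1}]$. Write $\Fil^j$ for the subgroup
generated by the elements $[W]\LL^{-i}$ with $\dim W-i\leqslant -j$, and
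$\widehat{\MM}_k$ for the completion with respect to this filtration.

Let $X$ be smooth and projective of dimension $n$, and $U\subset X$ dense and
open. For $\delta\in\Pic(X)^\vee$, the morphisms $\PP^1\to X$ of class
$\delta$ whose image meets $U$ form a scheme $\Hom^\delta(\PP^1,X)_U$.
We normalise its class by its expected dimension:
\[
c_U(\delta)=\big[\Hom^\delta(\PP^1,X)_U\big]\,\LL^{\delta\cdot K_X-n}.
\]
The following problem is due to Peyre \cite[Question 5.4]{Pey}. We take it in
the form of \cite[Question 1]{Fai}, where it is asked for Fano-like varieties;
these include the split rational varieties with big anticanonical class and
rational polyhedral effective cone.

\begin{question}
For a suitable $U$, does $c_U(\delta)$ converge in $\widehat{\MM}_k$ as
$\delta\in\Eff(X)^\vee$ moves arbitrarily far from the boundary of this cone?
\end{question}

If so, we say that \emph{motivic stabilisation} holds for $X$. The expected
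limit is
\[
\tau(X)=(1-\LL^{-1})^{-\rho}\prod_{z\in\PP^1}(1-\LL^{-1})^{\rho}\,
\frac{[X]}{\LL^n},\qquad \rho=\operatorname{rk}\Pic(X),
\]
where the product is a motivic Euler product in the sense of Bilu \cite{Bil}.

From now on, $n\geqslant2$ and $X$ is the blow-up of $\PP^n_k$ at $r$ rational
points in linearly general position. Then $[X]$ is a polynomial in $\LL$ and
$\tau(X)$ converges in $\widehat{\MM}_k$, whatever the value of $r$.

\subsection*{At most $n+2$ points}
For $r\leqslant n+1$ the variety $X$ is toric, and motivic stabilisation is
known \cite[\S5]{Fai}. For $r=n+2$, let $D_{0i}$ be the exceptional divisors,
and $D_{ij}$, for $1\leqslant i<j\leqslant r$, the strict transform of the
hyperplane through all the points except the $i$-th and the $j$-th.

\begin{thmintro}[Theorem~\ref{thm-positive}]\label{intro-positive}
Let $r=n+2$ and let $U$ contain the complement of the divisors $D_{ij}$.
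If $d=\min_{0\leqslant i<j\leqslant r}\delta\cdot D_{ij}$ is non-negative, then
\[
c_U(\delta)\equiv\tau(X)\pmod{\Fil^{\lceil d/2\rceil}}.
\]
\end{thmintro}

\subsection*{At least $n+3$ points}
For $r=n+3$, the variety $X$ is still a Mori Dream Space \cite{CT}, and even
log Fano \cite{AM}. It therefore lies within the scope of the question.

\begin{thmintro}[Theorem~\ref{thm-negative}]\label{intro-negative}
Let $r\geqslant n+3$. There is a sequence of classes $\delta_m$, going to
infinity at bounded distance from a ray interior to $\Eff(X)^\vee$, such that
for every dense open $U\subset X$ the sequence $c_U(\delta_m)$ takes
infinitely many values modulo $\Fil^5$.
\end{thmintro}

\begin{corintro}
Motivic stabilisation holds for $X$ if and only if $r\leqslant n+2$.
It holds for a split del Pezzo surface if and only if its degree is at
least~$5$.
\end{corintro}

The divergence is already visible on Hodge--Deligne polynomials, and it
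survives the removal of any families of curves whose dimension is at least
five less than expected. Theorem~\ref{intro-negative} concerns the filtration
by dimension only: it does not contradict the weaker version of the question
in which one completes with respect to weights \cite{Fai}.

\subsection*{Ingredients of the proof}
Projection from $n-1$ of the points turns a curve on $X$ into a rational
function $\varphi\colon\PP^1\to\PP^1$. Each remaining point splits a fibre of
$\varphi$ into two parts, according to whether the curve meets the exceptional
divisor. When the other degrees are large, a sieve expresses $c_U(\delta)$
as a series in $\LL^{-1}$ whose coefficients are covers of the space of such
functions. The term of order $j$ involves marking up to $j$ points in the
split fibres.

For $r=n+3$ there are four fibres, and the leading term is uniruled
(Remark~\ref{rem-uniruled}). However, if $\deg\varphi=2m+1$ with
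$m\equiv1\pmod 3$, and each fibre is divided into parts of sizes $m,m,1$, the
resulting moduli space has positive geometric genus (Theorem~\ref{thm-form}).
We write down a form in six ways, one for each pair of fibres, and prove that
it has no pole by averaging the six resulting bounds. This is a valuative
analogue of H\"older's inequality. A computation with Schur functions then
excludes cancellation between the various covers.

\subsection*{Relation to other works}
\subsubsection*{Motivic stabilisation}
The toric case results from the works of Bourqui \cite{Bou},
Bilu--Das--Howe \cite{BDH} and Faisant \cite{Fai}. Bernert, Faisant and Glas
\cite{BFG} recently treated split quintic del Pezzo surfaces, over any field
and in any genus; this contains the convergence statement of
Theorem~\ref{intro-positive} for $n=2$. Convergence for the weight filtration
is known for compactifications of vector groups \cite{FaiGa} and hypersurfaces
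of low degree \cite{BB}. It is pointed out in \cite{Fai} that the dimensional
formulation can be too optimistic, and that weights may be needed even to
define $\tau(X)$. The latter difficulty is absent here.

\subsubsection*{Point counts and homology}
Das, Lehmann, Tanimoto and Tosteson \cite{DLTT} proved a version of Manin's
conjecture for split quartic del Pezzo surfaces over large finite fields,
together with homological stability. Theorem~\ref{intro-negative} shows that
the analogous statement in $\widehat{\MM}_k$ is false. As in \cite{DT,DLTT},
we describe curves on a blow-up by linear conditions along incidence divisors.

\subsubsection*{Holomorphic forms and sieves}
Litt \cite{Lit} used holomorphic forms to obstruct stabilisation of symmetric
powers, and de Jong and Starr \cite{dJS} constructed such forms on spaces of
rational curves on cubic fourfolds. Our sieve is a uniform variant of the
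motivic inclusion--exclusion of Vakil--Wood \cite{VW} and Bilu--Howe \cite{BH}.

\subsection*{Organisation of the paper}
Sections~\ref{sec-motivic} and~\ref{sec-schur} contain the motivic and
combinatorial tools. Theorem~\ref{intro-positive} is proved in
Section~\ref{sec-positive}. The holomorphic form is constructed in
Section~\ref{sec-form}, which can be read independently. We expand
$c_U(\delta)$ in Section~\ref{sec-param} and prove
Theorem~\ref{intro-negative} in Section~\ref{sec-negative}.

\subsection*{Convention}
Varieties are reduced and quasi-projective, but may be reducible. We write
$G=\PGL_2$, $V_a=H^0(\PP^1,\OO(a))$ and $x_+=\max(x,0)$. A rational
differential form is called \emph{holomorphic} if it is regular on a smooth
projective model of each component.

\section{Rings of varieties and motivic Euler products}\label{sec-motivic}

An identity in a relative Grothendieck ring may be checked over the residue
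field of each point of the base \cite[Lemma 1.1.8]{CLL}. We use this without
further comment.

\subsection{Hodge--Deligne polynomials}
There is a ring morphism
\[
E\colon\MM_k\longrightarrow\ZZ[\hu^{\pm1},\hv^{\pm1}],\qquad
E(W)=\sum e^{p,q}(W)\,\hu^p\hv^q,
\]
with $e^{p,q}=(-1)^{p+q}h^{p,q}$ on smooth projective varieties \cite{Bit}.
It is unchanged by extension of $k$, and $E(\LL)=\hu\hv$. If
$\dim W\leqslant D$, then $e^{p,q}(W)=0$ unless $0\leqslant p,q\leqslant D$,
and $(-1)^De^{D,0}(W)$ is the dimension of the space of holomorphic $D$-forms
on $W$. In particular, elements of $E(\Fil^j)$ have degree at most $-j$ in
$\hu$.

\begin{lemma}\label{lem-quotient}
Let $W$ be a complex $G$-variety with an equivariant morphism to the space of
divisors on $\PP^1$ of a given degree having at least three distinct points.
Then $W$ has an invariant stratification whose strata admit geometric
quotients. If $W/G$ is their disjoint union, $E(W)=E(G)E(W/G)$.
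\end{lemma}

\begin{proof}
We may assume that the number $j$ of distinct points is constant. Ordering
them gives an $\mathfrak S_j$-torsor $W'\to W$. Normalising the first three
gives $W'\simeq G\times W''$, and $W/G=W''/\mathfrak S_j$. By the K\"unneth
formula, the Leray filtration of $H_c^*(W',\mathbf Q)$ for $W'\to W''$ is a
filtration by mixed Hodge structures, with associated graded
$H^*_c(G)\otimes H^*_c(W'')$. It is stable under $\mathfrak S_j$, which acts
trivially on the first factor because $G$ is connected. Take invariants.
\end{proof}

\subsection{Euler products}
For a morphism $I\to B$, let $Z_{I/B}(T)=\sum_j[\Sym^j_BI]\,T^j$. We use the
following properties of the motivic Euler product $\prod_{z\in I/B}$, for
which see \cite[Chap.~3]{Bil} and \cite[\S6]{BH}. It commutes with base change
and is multiplicative, both in the local factor and under partitions of $I$.
It commutes with replacing variables by non-constant monomials times powers of
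$\LL$. Finally, $\prod_{z\in I/B}(1-T)^{-1}=Z_{I/B}(T)$.

Thus, for $f=\prod_{j\geqslant1}(1-s^j)^{-n_j}\in1+s\ZZ[[s]]$,
\begin{equation}\label{eq-power}
f^{[I/B]}:=\prod_{z\in I/B}f(s)=\prod_{j\geqslant1}Z_{I/B}(s^j)^{n_j}.
\end{equation}
If $f\in1+s^2\ZZ[[s]]$, then $f^{[\PP^1]}(\LL^{-1})$ converges to an element
of $1+\LL^{-1}\ZZ[[\LL^{-1}]]$. This is the meaning of the product in
$\tau(X)$. If $I\to B$ is quasi-finite, the coefficients of \eqref{eq-power}
are integral combinations of varieties quasi-finite over $B$. If $I\to B$ is
the \'etale cover attached to a finite $\Gamma$-set, they are attached to
virtual $\Gamma$-sets, whose characters have generating series
\begin{equation}\label{eq-character}
g\longmapsto\prod_{o\text{ cycle of }g}f(s^{|o|}).
\end{equation}

For a finite \'etale scheme $F$ of degree $j$, let $\mu(F)$ be the coefficient
of $T^j$ in $Z_F(T)^{-1}$. It comes from the virtual $\mathfrak S_j$-set on
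which a subgroup with $c$ orbits in $\{1,\dots,j\}$ has $(-1)^c$ fixed points.
Since fixed point numbers determine a virtual set,
\begin{equation}\label{eq-mobius}
\sum_{F\subset J}\mu(F)=0\qquad\text{for $J$ finite \'etale and non-empty}.
\end{equation}
Here and below, a sum over a variety denotes the class of the total space.
For $\mathcal Z\to I$, the coefficient of $T^j$ in
$\prod_{z\in I/B}(1-[\mathcal Z_z]T)$ is, by construction, the sum over
configurations $F$ of $j$ points in a fibre of $I\to B$ of $\mu(F)$ times the
variety of sections of $\mathcal Z$ over $F$; see \cite[\S\S6--7]{BH}.

\subsection{A sieve in families}

\begin{lemma}\label{lem-sieve}
Let $\EE$ be a vector bundle of rank $h$ on $\PP^1\times B$. Assume that each
$\EE_b$ is a sum of line bundles of degree at least $N\geqslant0$, and that
$\chi=h^0(\EE_b)$ is constant. Let $\mathcal Z$ be a closed subset of the
total space of $\EE$, and $\PP^1\times B=I_0\sqcup\dots\sqcup I_p$ a
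stratification with $I_1,\dots,I_p$ quasi-finite over $B$. Assume that the
complement of $\mathcal Z$ in the fibre at any point of $I_i$ has class
$\LL^hg_i(\LL^{-1})$, where $g_i\in1+s\ZZ[s]$ and $g_0\in1+s^2\ZZ[s]$.

Then the variety $\mathcal S$ of pairs $(b,\sigma)$, with
$\sigma\in H^0(\EE_b)$ avoiding $\mathcal Z$, satisfies
\[
[\mathcal S]\,\LL^{-\chi}\equiv g_0^{[\PP^1]}(\LL^{-1})\cdot
\sum_{b\in B}\Big(\prod_{i=1}^p(g_i/g_0)^{[I_i/B]}\Big)_b(\LL^{-1})
\pmod{\Fil^{N+1-\dim B}}.
\]
\end{lemma}

\begin{proof}
Consider the sum $\Sigma$ of $\mu(F)$ over the triples $(b,\sigma,F)$, where
$F\subset\sigma^{-1}(\mathcal Z)$ is a reduced divisor of degree at most $N$.
By \eqref{eq-mobius}, the pairs $(b,\sigma)$ for which
$\sigma^{-1}(\mathcal Z)$ has at most $N$ geometric points contribute exactly
$[\mathcal S]$.

Restriction of sections to $j\leqslant N+1$ points is surjective. The fibres
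of $\mathcal Z$ have codimension at least $2$ over $I_0$, and at least $1$
elsewhere. Hence the triples with $\deg F=j$ form a variety of dimension at
most $\dim B+\chi-j$. For the remaining pairs $(b,\sigma)$, every $F$ can be
enlarged to one of degree $N+1$, so their contribution to $\Sigma$ has
dimension at most $\dim B+\chi-N-1$.

By the same surjectivity, $\Sigma\,\LL^{-\chi}$ is the sum of the coefficients
of $T^0,\dots,T^N$ in
\[
\prod_{i=0}^p\ \prod_{z\in I_i/B}\big(1-(1-g_i(\LL^{-1}))\,T\big).
\]
The coefficient of $T^j$ has dimension at most $\dim B-j$ for every $j$, so we
may add those with $j>N$. By compatibility with monomial substitutions, the
value at $T=1$ is that of $\prod_ig_i^{[I_i/B]}$ at $s=\LL^{-1}$. The
rearrangement is legitimate because a term of degree $j$ in $s$ involves at
most $j$ points, of which at most $j/2$ lie in $I_0$. It remains to factor out
$g_0^{[\PP^1]}$.
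\end{proof}

\section{A positivity property of Schur functions}\label{sec-schur}

Fix integers $e,m\geqslant1$, and put $a=2m+1$ and
\begin{equation}\label{eq-f}
f_1(s)=\frac1{1+es},\qquad f_2(s)=1-\frac{s^e}{1+es}.
\end{equation}
For a partition $\lambda$ of $a$, with character $\chi_\lambda$, let
\begin{equation}\label{eq-Sigma}
\Sigma_\lambda(T,s)=\frac1{a!}\sum_{g\in\mathfrak S_a}\chi_\lambda(g)
\prod_{o\text{ cycle of }g}\big(T^{|o|}f_1(s^{|o|})+f_2(s^{|o|})\big).
\end{equation}
Let $\psi_\lambda(s)\in\ZZ[[s]]$ be the sum of the coefficients of $T^{m+1}$
and $T^{m+2}$ in $\Sigma_\lambda(T,-s)$.

\begin{lemma}\label{lem-schur}
If $\psi_\lambda\not\equiv0\pmod{s^5}$, its first non-zero coefficient is
positive. If $\lambda_1+\lambda_2\geqslant2m$, then $\psi_\lambda$ has order
at most $1$.
\end{lemma}

\begin{proof}
We use plethystic notation and the identities of \cite[Chap.~I]{Mac}, writing
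$\Sch_\lambda$ for Schur functions. We have
$\Sigma_\lambda=\Sch_\lambda[T+1+A]$, where $A=-sA_1+s^2A_2+O(s^3)$ and
\[
\begin{array}{ll}
A_1=A_2=T+1&\text{if }e=1,\\
A_1=2T,\ A_2=4T-1&\text{if }e=2,\\
A_1=eT&\text{if }e\geqslant3.
\end{array}
\]
Let $\nu=(\lambda_3,\lambda_4,\dots)$ and $p=|\nu|$. Since a skew Schur
function in two variables vanishes if a column has length more than two,
\[
\Sigma_\lambda=\sum_{\kappa\supset\nu}\Sch_{\lambda/\kappa}(T,1)\,\Sch_\kappa[A],
\qquad
\Sch_{\lambda/\nu}(T,1)=J(T):=T^{\lambda_2}+T^{\lambda_2+1}+\dots+T^{\lambda_1}.
\]
Moreover $\Sch_\kappa[A]=(-s)^{|\kappa|}\Sch_{\kappa'}[A_1]+O(s^{|\kappa|+1})$,
where $\kappa'$ is the conjugate partition, and $\Sch_{\kappa'}[A_1]\ne0$ if
and only if $\kappa_1\leqslant\max(e,2)$. Thus $\Sigma_\lambda=O(s^5)$ outside
the following two cases.

\emph{Case 1: $p\leqslant4$ and $\nu_1\leqslant\max(e,2)$.} The leading term
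is $(-s)^pJ(T)\,\Sch_{\nu'}[A_1]$. The polynomial $J(T)\,\Sch_{\nu'}[A_1]$ has
non-negative coefficients. Its exponents form an interval, with midpoint $a/2$
if $e=1$ and $(a+p)/2$ otherwise. This midpoint lies between $m+\frac12$ and
$m+\frac52$, so the interval contains $m+1$ or $m+2$. Hence $\psi_\lambda$ has
order $p$ and positive leading coefficient. This case includes $p\leqslant1$.

\emph{Case 2: $\nu=(3)$ and $e\leqslant2$.} The terms with $\kappa\ne\nu$ are
$O(s^5)$, and the leading term is $s^4J(T)\,\Sch_{(1,1)}[A_1]\,A_2$. This is
$s^4J(T)\,T(T+1)$ if $e=1$ and $s^4J(T)\,T^2(4T-1)$ if $e=2$. Here
$\lambda_2\leqslant m-1\leqslant\lambda_1$. For $e=1$, all coefficients are
non-negative and that of $T^{m+1}$ is positive. For $e=2$, the coefficient of
$T^{m+1}$ is at least $-1$ and that of $T^{m+2}$ is at least $3$.
\end{proof}

\section{Curves on the blow-up at \texorpdfstring{$n+2$}{n+2} points}
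\label{sec-positive}

\subsection{Parametrisation by ruled surfaces}
Let $r=n+2$. We identify $\PP^n$ with the space of lines in
$k^r/k(1,\dots,1)$, and the $r$ points with the images of the basis vectors.
Let $\mathcal T\subset(\PP^1)^{r+1}$ be the open set of
$(\sigma_0,\dots,\sigma_r)$ such that at most one of $\sigma_1,\dots,\sigma_r$
equals $\sigma_0$, and no $r-1$ of them coincide.

Then $\mathcal T$ is a Zariski locally trivial $G$-torsor over $X$. Indeed,
normalise $\sigma_0=\infty$. Where all the other $\sigma_i$ are finite, the
quotient by the affine group is $\PP^n$ minus the $r$ points. Near
$\sigma_i=\infty$, translate one of the others to $0$. The remaining $n$
coordinates $\sigma_j$, which are not all zero, have weight $1$ for the
residual $\GG_m$, and $1/\sigma_i$ has weight $-1$. This is the usual
description of the blow-up of the origin in the coordinates
$\sigma_j/\sigma_i$. The divisor $\sigma_i=\sigma_j$ lies over $D_{ij}$.

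A morphism $\PP^1\to X$ is therefore a ruled surface over $\PP^1$ with $r+1$
sections lying fibrewise in $\mathcal T$. Its class $\delta$ is equivalent to
the datum of the self-intersections $w_i=\sigma_i^2$, through
$w_i+w_j=2\,\delta\cdot D_{ij}$. Explicitly, if $H$ is the hyperplane class,
\[
w_0=\delta\cdot\Big(\sum_iD_{0i}-H\Big),\qquad w_i=2\,\delta\cdot D_{0i}-w_0,
\qquad \sum_{i=0}^rw_i=-\delta\cdot K_X.
\]

\subsection{Stabilisation}

\begin{theorem}\label{thm-positive}
If $d=\min\delta\cdot D_{ij}\geqslant0$ and $U$ contains the complement of the
$D_{ij}$, then $c_U(\delta)\equiv\tau(X)$ modulo $\Fil^{\lceil d/2\rceil}$.
\end{theorem}

\begin{proof}
Choose an index $o$ for which $w=w_o$ is minimal. Then
$w_i\geqslant\max(|w|,d)$ for $i\ne o$. We stratify according to the
isomorphism class $\mathbf F_e$ of the ruled surface. If $w<0$ then $e=-w$;
otherwise $0\leqslant e\leqslant w$ and $e\equiv w\pmod2$. The group $G_e$ of
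automorphisms of $\mathbf F_e$ over $\PP^1$ has class $\LL^3-\LL$ if $e=0$,
and $(\LL-1)\LL^{e+1}$ if $e>0$. Over any field, a ruled surface over $\PP^1$
with a section is some $\mathbf F_e$. Hence the class of the stratum is that
of the variety of admissible tuples of sections of $\mathbf F_e$, divided by
$[G_e]$.

Sections of self-intersection $w_i$ are the nowhere vanishing sections of
\[
\EE_i=\OO\big(\tfrac{w_i-e}2\big)\oplus\OO\big(\tfrac{w_i+e}2\big),
\]
up to scalars. Let $B_e$ be the variety of choices for $\sigma_o$. Its class
is $1$ if $w<0$, $\LL+1$ if $e=w=0$, $\LL^{w+1}$ if $e=w>0$, and
$\LL^{w+1}(1-\LL^{-2})$ if $e<w$, by the usual count of coprime binary forms.
In all cases the following sum telescopes:
\begin{equation}\label{eq-mass}
\sum_e\frac{[B_e]}{[G_e]}=\frac{\LL^{w-1}}{\LL-1}.
\end{equation}

Apply Lemma~\ref{lem-sieve} over $B_e$ to $\EE=\bigoplus_{i\ne o}\EE_i$, with
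$p=0$, $N=\min_{i\ne o}(w_i-e)/2$ and $\chi=\sum_{i\ne o}(w_i+2)$. The
admissible vectors in any fibre have class $(\LL-1)^r\cdot\LL(\LL-1)[X]$, so
that $g_0(\LL^{-1})=(1-\LL^{-1})^{r+1}[X]\LL^{-n}$. By \eqref{eq-mass}, the
main terms add up to
\[
\frac{\LL^{w-1+\chi}}{(\LL-1)^{r+1}}\,g_0^{[\PP^1]}(\LL^{-1})
=\LL^{-\delta\cdot K_X+n}\,\tau(X).
\]
If $w<0$, then $N\geqslant d$. If $w\geqslant0$, the $e$-th term of
\eqref{eq-mass} has dimension $w-2-(e-1)_+$, so its error term has codimension
at least $(e-1)_++(d-e)/2+1\geqslant d/2$. This proves the theorem for $U=X$.
Finally, a curve missing $U$ has $\sigma_i=\sigma_j$ for some $i\ne o$ and
$j\neq i$, a condition of codimension at least $w_i+1>d$.
\end{proof}

\section{A holomorphic form on a space of rational functions}\label{sec-form}

In this section $k=\CC$. Fix pairwise non-proportional linear forms
$\ell_1,\dots,\ell_4$ on $\CC^2$, a positive integer $m\equiv1\pmod3$, and
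$a=2m+1$. Let $\widetilde R_4$ be the variety of points $[t]\in\PP(V_a^2)$
such that $\prod_i\ell_i(t)$ has $4a$ distinct zeros, together with an
ordering of the zero set $Z_i$ of each $\ell_i(t)$. The ordering gives a
partition
\[
Z_i=\{c_i\}\sqcup A_i\sqcup B_i,\qquad |A_i|=|B_i|=m.
\]
We call $c_1,\dots,c_4$ the \emph{marks} and put $Z_i'=A_i\sqcup B_i$. The
group $G$ acts freely on $\widetilde R_4$, and fixing $c_1,c_2,c_3$ gives a
slice isomorphic to $\widetilde R_4/G$, of dimension $2a-2=4m$.

\begin{theorem}\label{thm-form}
There is a non-zero holomorphic $4m$-form on $\widetilde R_4/G$ which is
invariant under the group $(\mathfrak S_m\times\mathfrak S_m)^4$ permuting the
elements of each $A_i$ and each $B_i$.
\end{theorem}

\subsection{Six expressions for one form}
In an affine coordinate $z$, write
$\ell_i(t)=\lambda_i\prod_{x\in Z_i}(z-x)$. Put
$\Res(S,S')=\prod_{x\in S,\,y\in S'}(x-y)$, and let $\Delta(S)$ be the
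Vandermonde determinant of $S$. The symbol $\doteq$ means equality up to a
non-zero constant. Let $\Omega$ be the contraction of the standard volume form
on $V_a^2$ with the Euler vector field, and set
\[
\omega=\frac{P\cdot\Omega}{\prod_{i=1}^4\lambda_i^{m+1}\Res(c_i,Z_i')\Res(A_i,B_i)},
\qquad P=\prod_{i<j}(c_i-c_j)^{(m-1)/3}.
\]
As $\Omega$ has degree $4m+4$ in $t$, this is a rational form on
$\widetilde R_4$. Each zero occurs in the differences of the denominator $m+1$
more times than in those of the numerator. The automorphy factors of these
differences thus cancel those of the $\lambda_i^{m+1}$, and $\omega$ is
$G$-invariant. Its contraction with the vector fields induced by $\partial_z$,
$z\partial_z$, $z^2\partial_z$ descends to a non-zero rational $4m$-form
$\omega_0$ on $\widetilde R_4/G$, invariant under
$(\mathfrak S_m\times\mathfrak S_m)^4$. We shall prove that $\omega_0$ is
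holomorphic.

Given a pair $\{i,j\}$ with complement $\{i',j'\}$ in $\{1,2,3,4\}$, put
\[
u=c_{i'},\qquad v=c_{j'},\qquad \xi(z)=\frac{z-u}{z-v},\qquad
\varphi=\frac{\ell_i(t)}{\ell_j(t)}.
\]
The values $\varphi(u)$ and $\varphi(v)$ are non-zero constants, depending
only on the forms $\ell_1,\dots,\ell_4$. Hence
\begin{equation}\label{eq-relation}
\prod_{x\in Z_i}\xi(x)\doteq\prod_{y\in Z_j}\xi(y),\quad\text{that is,}\quad
\Res(u,Z_i)\Res(v,Z_j)\doteq\Res(v,Z_i)\Res(u,Z_j).
\end{equation}
Choose any orderings $x_1,\dots,x_a$ of $Z_i$ and $y_1,\dots,y_a$ of $Z_j$.
The $4m$ \emph{consecutive ratios} $\xi(x_q)/\xi(x_{q+1})$ and
$\xi(y_q)/\xi(y_{q+1})$ are $G$-invariant. Let $\theta_{ij}$ be the exterior
product of their logarithmic differentials. Up to sign, it does not depend on
the orderings.

\begin{lemma}\label{lem-six}
For each pair $\{i,j\}$ we have $\omega_0\doteq h_{ij}\theta_{ij}$, where
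\[
h_{ij}=\Big(\frac{\lambda_i\lambda_j}{\lambda_{i'}\lambda_{j'}}\Big)^{m}\,
\frac{P\,\Delta(Z_i')\,\Delta(Z_j')\,\Res(u,Z_i)\Res(v,Z_j)}
{(u-v)^{2a-2}\prod_{p=1}^4\Res(A_p,B_p)}.
\]
In particular $h_{ij}$ is $G$-invariant.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_i/\lambda_j$, $dx=\bigwedge dx_q$ and
$dy=\bigwedge dy_q$. Since $(\ell_i(t),\ell_j(t))$ are linear coordinates on
$V_a^2$,
\[
\Omega\doteq(\lambda_i\lambda_j)^{2m+2}\Delta(Z_i)\Delta(Z_j)\,
\dlog\lambda\wedge dx\wedge dy .
\]
Regard $\lambda,x,y,u,v$ as independent variables, and compute the residue
form
\[
\frac{\dlog\lambda\wedge dx\wedge dy\wedge du\wedge dv}
{\dlog\varphi(u)\wedge\dlog\varphi(v)}
\]
on the locus where $\varphi(u),\varphi(v)$ take their prescribed values, in
two ways. First eliminate $u$ and $v$. Then instead eliminate $\lambda$ and
replace the variables $x_q,y_q$ by $\xi(x_q),\xi(y_q)$, which are subject only
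to \eqref{eq-relation}. Using $\xi'(z)/\xi(z)=(u-v)/((z-u)(z-v))$, we find
\[
\frac{\dlog\lambda\wedge dx\wedge dy}{\varphi'(u)\varphi'(v)}\doteq
\frac{\Res(u,Z_i\cup Z_j)\Res(v,Z_i\cup Z_j)}{(u-v)^{2a}}\;
\theta_{ij}\wedge\dlog\xi(x_1)\wedge du\wedge dv .
\]
Since $\varphi-\varphi(u)\doteq\ell_{i'}(t)/\ell_j(t)$ and
$1/\varphi-1/\varphi(v)\doteq\ell_{j'}(t)/\ell_i(t)$,
\[
\varphi'(u)\doteq\frac{\lambda_{i'}\Res(u,Z'_{i'})}{\lambda_j\Res(u,Z_j)},
\qquad
\varphi'(v)\doteq\frac{\lambda_{j'}\Res(v,Z'_{j'})}{\lambda_i\Res(v,Z_i)}.
\]
Finally $\Delta(Z_p)\doteq\Res(c_p,Z_p')\Delta(Z_p')$, and the contraction of
$\dlog\xi(x_1)\wedge du\wedge dv$ with the three vector fields is
$\pm(u-v)^2$. Substituting in the definition of $\omega$ gives the formula.
\end{proof}

\subsection{Valuations and clusters}
Let $K$ be the function field of a component of $\widetilde R_4/G$. Fix a
prime divisor $\mathcal D$ on a smooth projective model of $K$, with valuation
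$\ord$ and uniformiser $\pi$. For a non-zero form $\eta$ of top degree, put
$\mathrm{wt}(\eta)=\ord(\eta)+1$; this is the weight function of \cite{MN}.
We must show that $\mathrm{wt}(\omega_0)>0$.

\begin{lemma}\label{lem-log}
Let $\eta=\dlog F_1\wedge\dots\wedge\dlog F_{4m}\ne0$, with $F_q\in K^\times$.
Then $\mathrm{wt}(\eta)\geqslant0$. Suppose that equality holds. If some
monomials in the $F_q$, with linearly independent exponent vectors, are units,
then their residues are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
Each $\dlog F_q$ is a section of $\Omega^1(\log\mathcal D)$ at the generic
point of $\mathcal D$, whence the inequality. Equality means that they form a
basis. The logarithmic differentials of the given monomials are then linearly
independent in the fibre at that point. They lie in the subspace
$\Omega^1_{\mathcal D}$, where they are the logarithmic differentials of the
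residues.
\end{proof}

Choose the slice so that $c_1,c_2,c_3$ are distinct complex numbers, and
$\infty$ is not the reduction of any point of $Z=\bigcup_pZ_p\subset\PP^1(K)$.
Then all elements of $Z$ are integral. A \emph{cluster of level
$\nu\geqslant1$} is a congruence class $S\subset Z$ modulo $\pi^\nu$ having at
least two elements. Clusters are counted once for each level, so that
\[
\ord(x-y)=\#\{\text{clusters containing $x$ and $y$}\}\qquad(x\neq y\in Z).
\]
Two clusters are nested or disjoint, and a cluster contains at most two marks.

Fix a pair $\{i,j\}$. For a cluster $S$ not separating $u$ from $v$, let $S^*$
be whichever of $S$ and $Z\setminus S$ does not contain $u,v$. The sets $S^*$
are again nested or disjoint. We order $Z_i$ and $Z_j$ so that every $S^*$
meets each of them in an interval. For consecutive elements $x,x'$, let
$N(x,x')$ be the number of such clusters with $x,x'\in S^*$. The valuation of
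\[
\frac{\xi(x)}{\xi(x')}-1=\frac{(x-x')(u-v)}{(x-v)(x'-u)}
\]
is $N(x,x')$ minus the number of clusters separating $\{x,v\}$ from
$\{x',u\}$. At most one of these two numbers is non-zero. Put
\[
F=\begin{cases}\xi(x)/\xi(x')-1&\text{if }N(x,x')>0,\\
\xi(x)/\xi(x')&\text{if }N(x,x')=0.\end{cases}
\]
In both cases $\dlog(\xi(x)/\xi(x'))$ is $\dlog F$ times a function of
valuation $N(x,x')$. If $\eta_{ij}$ is the product of the $4m$ forms
$\dlog F$, we obtain
\begin{equation}\label{eq-theta}
\mathrm{wt}(\theta_{ij})=\mathrm{wt}(\eta_{ij})+
\sum_{S}\ \sum_{p\in\{i,j\}}\big(|S^*\cap Z_p|-1\big)_+,
\end{equation}
the sum being over the clusters not separating $u$ from $v$.

\subsection{Averaging over the six pairs}

\begin{lemma}\label{lem-average}
We have $\mathrm{wt}(\omega_0)\geqslant0$. If equality holds, then
$\mathrm{wt}(\eta_{ij})=0$ for every pair, and every cluster contains at most
one mark and at most two elements of each $Z_p$.
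\end{lemma}

\begin{proof}
For a cluster $S$, let $\alpha_p,\beta_p,\gamma_p$ be the cardinalities of its
intersections with $A_p,B_p,\{c_p\}$. Put $\sigma_p=\alpha_p+\beta_p$ and
$\gamma=\sum_p\gamma_p\leqslant2$. By \eqref{eq-relation}, the valuation of
$\Res(u,Z_i)\Res(v,Z_j)$ is half that of
$\Res(u,Z_i\cup Z_j)\Res(v,Z_i\cup Z_j)$. Lemma~\ref{lem-six} and
\eqref{eq-theta} therefore give
\[
\mathrm{wt}(\omega_0)=\mathrm{wt}(\eta_{ij})
+m\ord\frac{\lambda_i\lambda_j}{\lambda_{i'}\lambda_{j'}}+\sum_S\Phi_{ij}(S),
\]
where
\[
\Phi_{ij}(S)=\frac{m-1}3\binom\gamma2-\sum_{p=1}^4\alpha_p\beta_p
+\sum_{p\in\{i,j\}}\Big(\binom{\sigma_p}2+\varrho_p(\gamma_{i'}+\gamma_{j'})\Big)
\]
and
\[
\varrho_p(0)=(\sigma_p+\gamma_p-1)_+,\qquad
\varrho_p(1)=\tfrac12(\sigma_p+\gamma_p),\qquad \varrho_p(2)=0.
\]
For the last value, note that $\gamma_p=0$ in that case, and that the three
contributions $\sigma_p$, $1-a$ and $a-\sigma_p-1$ add up to zero.

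Now sum over the six pairs. The terms involving the $\lambda_p$ cancel, and
\begin{equation}\label{eq-sum}
6\,\mathrm{wt}(\omega_0)=\sum_{\{i,j\}}\mathrm{wt}(\eta_{ij})+\sum_S\Phi(S),
\qquad \Phi(S)=2(m-1)\binom\gamma2+\sum_{p=1}^4\Phi_p,
\end{equation}
with
\[
\Phi_p=\tfrac32\big((\alpha_p-\beta_p)^2-\sigma_p\big)
+\sum_{\{i',j'\}\not\ni p}\varrho_p(\gamma_{i'}+\gamma_{j'}).
\]
The last sum has three terms. Evaluating it gives the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|l}
\gamma&\gamma_p&\sum\varrho_p&\Phi_p\\ \hline
0&0&3(\sigma_p-1)_+&=0\text{ if }\sigma_p\leqslant1;\quad
\geqslant\frac32(\sigma_p-2)\text{ if }\sigma_p\geqslant2\\
1&1&3\sigma_p&\geqslant\frac32\sigma_p\\
1&0&\sigma_p+(\sigma_p-1)_+&=\sigma_p\text{ if }\sigma_p\leqslant1;\quad
\geqslant\frac12(\sigma_p-2)\text{ if }\sigma_p\geqslant2\\
2&1&2\sigma_p+1&\geqslant\frac12\sigma_p+1\\
2&0&\sigma_p&\geqslant-\frac12\sigma_p\geqslant-m
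\end{array}
\]
If $\gamma\leqslant1$, then $\Phi(S)\geqslant0$, and equality forces
$|S\cap Z_p|\leqslant2$ for all $p$. If $\gamma=2$, then
$\Phi(S)\geqslant2(m-1)+2-2m=0$. Equality would force the numbers
$|S\cap Z_p|$ to be $1,1,2m,2m$, say in this order.

This cannot happen. Let $\nu$ be the level of $S$ and $x\in S$. For real
$\rho\in(\nu-1,\nu)$, consider the Gauss valuation on $K(z)$ giving $z-x$ the
value $\rho$. The value $L_p(\rho)$ of $\ell_p(t)$ is an affine function of
$\rho$ of slope $|S\cap Z_p|$. For general $\rho$, the sets $\{L_1,L_2\}$ and
$\{L_3,L_4\}$ are thus disjoint. Any three of the $\ell_p$ satisfy a linear
relation with non-zero constant coefficients, so the minimum of any three
$L_p$ is attained twice. This gives both $L_1=L_2<L_3$ and $L_3=L_4<L_1$,
which is absurd. Hence $\Phi(S)>0$ when $\gamma=2$, and the lemma follows from
\eqref{eq-sum} and Lemma~\ref{lem-log}.
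\end{proof}

\subsection{Exclusion of simple poles}

\begin{proof}[Proof of Theorem~\ref{thm-form}]
Suppose that $\mathrm{wt}(\omega_0)=0$, so that the conclusions of
Lemma~\ref{lem-average} hold. In particular $S^*=S$ whenever it is defined.

\emph{No cluster meets two of the sets $Z_p$.} Otherwise, as a cluster has at
most one mark, we can choose $\{i,j\}$ and a cluster containing some
$x\in Z_i$ and $y\in Z_j$, but neither $u$ nor $v$. Then $\xi(y)/\xi(x)$ has
residue $1$. By \eqref{eq-relation},
\[
\prod_{x'\in Z_i}\frac{\xi(x')}{\xi(x)}\prod_{y'\in Z_j}\frac{\xi(y)}{\xi(y')}
\doteq\Big(\frac{\xi(y)}{\xi(x)}\Big)^a
\]
is a unit with residue in $\CC^\times$. The left-hand side is a monomial in
the consecutive ratios in which every exponent is non-zero. Delete from it the
ratios with $N>0$, whose residue is $1$. At least one ratio remains, since
$a\geqslant3$ and $Z_i$ is not contained in a cluster. We obtain a non-trivial
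monomial in the functions $F$ with constant non-zero residue, contradicting
Lemma~\ref{lem-log} for $\eta_{ij}$.

Every cluster is therefore a two-element subset of some $Z_p$. Let $r_p$ be
the number of those of level one. For each pair $\{i,j\}$ all consecutive
ratios are now units, and Lemma~\ref{lem-log} shows that
\begin{equation}\label{eq-trdeg}
\text{their residues generate a field of transcendence degree }
\geqslant4m-r_i-r_j.
\end{equation}
If there is no cluster, this contradicts $\dim\mathcal D=4m-1$.

Otherwise, choose $\{i,j\}$ so that $r_{i'}>0$. Since $\varphi(u)$ is a
non-zero constant and the sets $Z_p$ have disjoint reductions, $\varphi$
reduces to a rational function $\bar\varphi$ of degree $a$. It has $r_i$
double zeros and $r_j$ double poles, its other zeros and poles being simple.
The identity $\varphi-\varphi(u)\doteq\ell_{i'}(t)/\ell_j(t)$ shows that the
constant $\varphi(u)$ is a critical value of $\bar\varphi$.

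Rational functions with this pattern of zeros and poles form an irreducible
variety of dimension $2a+1-r_i-r_j$, stable under multiplication by scalars.
Those having the prescribed non-zero critical value $\varphi(u)$ thus form a
subvariety of dimension at most $2a-r_i-r_j$, on which $G$ acts with finite
stabilisers. The residues in \eqref{eq-trdeg} are cross-ratios of points in
four prescribed fibres of $\bar\varphi$. They therefore generate a field of
transcendence degree at most $2a-3-r_i-r_j=4m-1-r_i-r_j$, a contradiction.
\end{proof}

\section{Curves on the blow-up at \texorpdfstring{$n+3$}{n+3} or more points}
\label{sec-param}

Let $r\geqslant n+3$, and put $e=n-1$ and $b=r-e\geqslant4$. Call the points
$P_1,\dots,P_e,Q_1,\dots,Q_b$. Choose coordinates on $\PP^n$ in which
$P_1,\dots,P_e$ are the last $e$ coordinate points. We can write
\[
Q_i=\big(p_i:\kappa_{i1}(p_i):\dots:\kappa_{ie}(p_i)\big),
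\]
where $p_i\in k^2\setminus\{0\}$ and the $\kappa_{il}$ are linear forms on
$k^2$. By general position the $p_i$ are pairwise non-proportional. Let
$\ell_i$ be a non-zero linear form vanishing at $p_i$.

\subsection{The classes}
We describe $\delta$ by the coordinates
\[
a=\delta\cdot\Big(H-\sum_lE_{P_l}\Big),\qquad M_l=\delta\cdot E_{P_l},\qquad
d_i=\delta\cdot E_{Q_i}.
\]
For $m\geqslant4$ and $\dd=(d_i)\in\{m+1,m+2\}^b$, let $\delta_{m,\dd}$ be the
class with these $d_i$, with $a=2m+1$, and with all $M_l$ equal to $M=ba$.

\begin{lemma}\label{lem-deep}
The classes $\delta_{m,\dd}$ lie at bounded distance from a ray interior to
$\Eff(X)^\vee$.
\end{lemma}

\begin{proof}
The cone defined by $0\leqslant d_i\leqslant a$ and $M_l\geqslant\sum_id_i$ is
generated by the classes of general lines through the $P_l$, and by the
classes with $a=1$, $d_i=\mathbf 1_{i\in J}$, $M_l=|J|$, for
$J\subset\{1,\dots,b\}$. The latter are represented by the curves
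$t\mapsto(t:y_1(t)/x_1(t):\dots:y_e(t)/x_e(t))$, where $x_l,y_l$ are general
binary forms of degrees $|J|$ and $|J|+1$ subject to
$y_l(p_i)=\kappa_{il}(p_i)x_l(p_i)$ for $i\in J$. All these families cover a
dense subset of $X$, so the cone lies in $\Eff(X)^\vee$. Its interior contains
the class $\delta_*$ with $a=2$, $M_l=2b$, $d_i=1$, and
$\delta_{m,\dd}-m\delta_*$ is bounded.
\end{proof}

\subsection{Parametrisation}
Fix $\delta=\delta_{m,\dd}$. The blow-up $Y$ of $\PP^n$ at $P_1,\dots,P_e$ is
toric. Its universal torsor, a $\GG_m^n$-torsor, has coordinates $t=(t_1,t_2)$
and $x_l,y_l$ for $1\leqslant l\leqslant e$. It is the complement of the
subspaces
\begin{equation}\label{eq-irrelevant}
\{x_l=y_l=0\},\qquad\{x_j=x_l=0\}\ \ (j\ne l),\qquad
\{t=0,\ y_j=0\text{ for all }j\ne l\},
\end{equation}
and the map to $\PP^n$ is $(t:y_1/x_1:\dots:y_e/x_e)$. By \cite{Cox},
morphisms $\PP^1\to Y$ of the class induced by $\delta$ are the
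$\GG_m^n$-orbits of tuples $t\in V_a^2$, $x_l\in V_M$, $y_l\in V_{M+a}$
avoiding \eqref{eq-irrelevant}. The lift to $X$ has class $\delta$ exactly
when, for every $i$, the inverse image of $Q_i$,
\[
D_i=\gcd\big(\ell_i(t),\ y_1-\kappa_{i1}(t)x_1,\ \dots,\ y_e-\kappa_{ie}(t)x_e\big),
\]
has degree $d_i$. At a point of $D_i$, the value of $t$ is a non-zero multiple
of $p_i$. In particular the $D_i$ are disjoint, and $t$ defines a non-constant
rational map to $\PP^1$.

Let $B$ be the variety of tuples $([t],D_1,\dots,D_b)$, where
$[t]\in\PP(V_a^2)$, no $\ell_i(t)$ is zero, and $D_i\leqslant\ddiv\ell_i(t)$
is effective of degree $d_i$ and avoids the zeros of $t$. If $n=2$ we also
require that $t$ have no zero. Then $B$ is quasi-finite over $\PP(V_a^2)$, of
dimension $2a+1$. Let $\widehat B\to B$ be the $\GG_m$-torsor of
representatives $t$. On $\PP^1\times\widehat B$, consider
\[
\EE=\bigoplus_{l=1}^e\big\{(x_l,y_l)\in\OO(M)\oplus\OO(M+a)\ :\
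y_l\equiv\kappa_{il}(t)x_l \bmod D_i\text{ for all }i\big\}.
\]
On each fibre $\PP^1$, every summand is an extension of $\OO(M)$ by
$\OO(M+a-\sum d_i)$. Thus $\EE$ splits there into line bundles of degree at
least $a$, and $\chi=e(2M+a+2-\sum d_i)$. One checks that
\begin{equation}\label{eq-dim}
\chi+\dim\widehat B-n=-\delta\cdot K_X+n.
\end{equation}

Put $D_i'=\ddiv\ell_i(t)-D_i$. A section of $\EE$ gives a curve with inverse
images exactly $D_i$ if and only if it avoids \eqref{eq-irrelevant} and, for
each $i$, the $e$ sections $(y_l-\kappa_{il}(t)x_l)/D_i$ have no common zero
on $D_i'$. These are conditions on its values in the fibres of $\EE$. With the
notation of Lemma~\ref{lem-sieve}, their densities are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
I_0&\text{no }\ell_i(t)\text{ vanishes at }z&g_0=(1-s)^e(1+es)\\
I_1&z\in D_i\setminus D_i'\text{ for some }i&g_1=(1-s)^e\\
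I_2&z\in D_i'\setminus D_i\text{ for some }i,\ t(z)\ne0&g_2=(1-s)^e(1+es-s^e)\\
I_3&z\in D_i\cap D_i'\text{ for some }i&g_3=(1-s)^e(1-s^e)\\
I_4&t(z)=0&g_4\in1+s\ZZ[s]
\end{array}
\]
Indeed, over $I_0$ the pairs $(x_l,y_l)$ must define a point of $(\PP^1)^e$
with at most one $x_l$ equal to zero. Over $I_2$ one further point of
$(\PP^1)^e$ is forbidden. Over $D_i$ the fibre coordinates are $x_l$ and
$(y_l-\kappa_{il}(t)x_l)/D_i$; all the former must be non-zero, and over $I_3$
so must one of the latter. The stratum $I_4$ is empty if $n=2$. For
$n\geqslant3$ the forbidden set over it is a fixed union of proper coordinate
subspaces. Note that $g_0\in1+s^2\ZZ[s]$, and that $g_1/g_0$ and $g_2/g_0$ are
the series $f_1$ and $f_2$ of \eqref{eq-f}.

\subsection{Expansion of the normalised class}
Let $B^\circ\subset B$ be the open set where $\prod_i\ell_i(t)$ has at least
three distinct zeros. Its complement has dimension at most $3$. Restricting
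the $I_i$ to $B^\circ$, define classes $W_{\dd,j}$ by
\begin{equation}\label{eq-W}
\prod_{i=1}^4(g_i/g_0)^{[I_i/B^\circ]}=\sum_{j\geqslant0}W_{\dd,j}\,s^j .
\end{equation}
By \eqref{eq-power}, each $W_{\dd,j}$ is an integral combination of
$G$-varieties which are equivariantly quasi-finite over $B^\circ$. Applying
Lemma~\ref{lem-quotient} to each of them gives a combination $W_{\dd,j}/G$ of
varieties of dimension at most $4m$, when $k=\CC$.

\begin{proposition}\label{prop-expansion}
For every dense open $U\subset X$,
\[
c_U(\delta_{m,\dd})\equiv(1-\LL^{-1})^{1-n}\,g_0^{[\PP^1]}(\LL^{-1})\,
\LL^{-4m-3}\sum_{j\geqslant0}W_{\dd,j}\,\LL^{-j}\pmod{\Fil^5}.
\]
\end{proposition}

\begin{proof}
For $U=X$, apply Lemma~\ref{lem-sieve} over $\widehat B$ with $N=a\geqslant9$.
We have $[\mathcal S]=(\LL-1)^n[\Hom^\delta(\PP^1,X)]$, so the formula follows
from \eqref{eq-dim}. The contribution of $B\setminus B^\circ$ lies in
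$\Fil^{4m}$.

In general, the image of $X\setminus U$ in $Y$ lies in the zero set of a
non-zero homogeneous polynomial $F(t,x,y)$. For any geometric point of
$\widehat B$, the ratio $t_1/t_2$ is non-constant, so there are five points
$z\in I_0$ at which $F(t(z),\cdot,\cdot)$ is not the zero polynomial.
Restriction of sections of $\EE$ to these points is surjective. Hence the
sections on which $F$ vanishes identically have codimension at least $5$, and
$c_U(\delta)\equiv c_X(\delta)$ modulo $\Fil^5$.
\end{proof}

\section{Failure of motivic stabilisation}\label{sec-negative}

Together with Lemma~\ref{lem-deep}, the next result gives
Theorem~\ref{intro-negative}.

\begin{theorem}\label{thm-negative}
Let $r\geqslant n+3$. For each $m\geqslant4$ with $m\equiv1\pmod3$, one can
choose $\dd(m)\in\{m+1,m+2\}^b$ so that, for every dense open $U\subset X$,
the Laurent polynomials $E(c_U(\delta_{m,\dd(m)}))$ take infinitely many
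values modulo terms of degree at most $-5$ in $\hu$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-expansion} it suffices to treat $U=X$. Since $X$ is
defined over a finitely generated field and $E$ is invariant under field
extension, we may assume $k=\CC$.

\emph{Step 1: isolating holomorphic forms.} The series
\[
\varepsilon=(1-\LL^{-1})^{1-n}(1-\LL^{-2})\,g_0^{[\PP^1]}(\LL^{-1})
\in1+\LL^{-1}\ZZ[[\LL^{-1}]]
\]
is invertible and independent of $m$ and $\dd$. As
$[G]=\LL^3(1-\LL^{-2})$, Proposition~\ref{prop-expansion} and
Lemma~\ref{lem-quotient} give
\[
E\big(\varepsilon^{-1}c_X(\delta_{m,\dd})\big)\equiv
\sum_{j\geqslant0}E(W_{\dd,j}/G)\,(\hu\hv)^{-4m-j},
\]
modulo terms of degree at most $-5$ in $\hu$. For $0\leqslant j\leqslant4$,
the coefficient of $\hu^{-j}\hv^{-4m-j}$ is therefore
\begin{equation}\label{eq-coefficient}
\sum_{j'\geqslant0}e^{4m+j'-j,\,j'-j}(W_{\dd,j'}/G)=e^{4m,0}(W_{\dd,j}/G),
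\end{equation}
because both Hodge indices must lie between $0$ and $4m$. It is enough to show
that, for each $m$, the number \eqref{eq-coefficient} is non-zero for some
$\dd$ and some $j\leqslant4$. Indeed, the truncations of
$E(\varepsilon^{-1}c_X(\delta_{m,\dd(m)}))$ are then Laurent polynomials whose
exponents of $\hv$ are not bounded below as $m$ varies.

\emph{Step 2: a generating series.} The number \eqref{eq-coefficient} depends
only on the restriction of $W_{\dd,j}$ to the dense open set
$R\subset\PP(V_a^2)$ where $\prod_{i=1}^b\ell_i(t)$ has simple zeros. Ordering
the zeros of each $\ell_i(t)$ defines a torsor $\widetilde R\to R$ under
$\Gamma=\mathfrak S_a^b$. Let $\mathcal H$ be the representation of $\Gamma$
on holomorphic $4m$-forms on $\widetilde R/G$. If $W\to R$ is the cover
attached to a finite $\Gamma$-set $\Lambda$, then
\[
e^{4m,0}(W/G)=\dim(\mathcal H\otimes\CC^\Lambda)^\Gamma,
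\]
since holomorphic forms on a finite quotient are the invariant ones.

Over $R$ the strata $I_3,I_4$ are empty, while $I_1=\bigsqcup D_i$ and
$I_2=\bigsqcup D_i'$. A choice of $D_i$ is fixed by a permutation exactly when
it is a union of cycles. By \eqref{eq-character} and \eqref{eq-W}, the
character of $\sum_jW_{\dd,j}s^j$ at $(\gamma_1,\dots,\gamma_b)\in\Gamma$ is
thus the coefficient of $\prod_iT_i^{d_i}$ in
\[
\prod_{i=1}^b\ \prod_{o\text{ cycle of }\gamma_i}
\big(T_i^{|o|}f_1(s^{|o|})+f_2(s^{|o|})\big).
\]
Let $N_{\boldsymbol\lambda}\geqslant0$ be the multiplicity in $\mathcal H$ of
the irreducible representation indexed by
$\boldsymbol\lambda=(\lambda^{(1)},\dots,\lambda^{(b)})$. Comparing with
\eqref{eq-Sigma}, we obtain
\begin{equation}\label{eq-final}
\sum_{\dd\in\{m+1,m+2\}^b}\ \sum_{j\geqslant0}e^{4m,0}(W_{\dd,j}/G)\,(-s)^j
=\sum_{\boldsymbol\lambda}N_{\boldsymbol\lambda}\prod_{i=1}^b\psi_{\lambda^{(i)}}(s).
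\end{equation}

\emph{Step 3: non-vanishing.} Pull back the form of Theorem~\ref{thm-form}
along the dominant, generically finite map
$\widetilde R/G\to\widetilde R_4/G$. This gives a non-zero vector of
$\mathcal H$ invariant under
$(\mathfrak S_m\times\mathfrak S_m)^4\times\mathfrak S_a^{b-4}$. By Young's
rule, there is a $\boldsymbol\lambda$ with $N_{\boldsymbol\lambda}>0$ such
that $\lambda^{(i)}$ dominates $(m,m,1)$ for $i\leqslant4$, and
$\lambda^{(i)}=(a)$ for $i>4$. Its term in \eqref{eq-final} has order at most
$4$ by Lemma~\ref{lem-schur}, since $\psi_{(a)}(0)=2$. By the same lemma,
every term of order at most $4$ has positive leading coefficient. The terms of
least order cannot cancel, so \eqref{eq-final} is non-zero modulo $s^5$. This
is what Step~1 required.
\end{proof}

\begin{remark}\label{rem-uniruled}
For $r=n+3$, the terms with $j>0$ are essential. For fixed $D_1',\dots,D_4'$,
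the point $[t]$ moves in an open subset of a projective space of dimension at
least $2a+1-4m=3$. Hence $B^\circ/G$ has uniruled top-dimensional components,
and \eqref{eq-coefficient} vanishes for $j=0$. The obstruction enters through
the lower order terms of the local densities.
\end{remark}

\end{document}
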